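# Least squares shadowing beyond uniform hyperbolicity, and a correction that gives the true derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that least squares shadowing (LSS) computes the derivative of an ergodic average under two hypotheses: the attractor is uniformly hyperbolic, and all orbits have the same average. We first replace uniform hyperbolicity by nonvanishing of the Lyapunov exponents, keeping the algorithm unchanged. We then remove the second hypothesis by adding a correction computed from the same block tridiagonal matrix. The corrected estimator converges to the true derivative for every smooth map with ergodic additive noise. On hyperbolic attractors its error is $O(\sqrt{\log n/n})$ uniformly in the noise level, including zero noise. On nonuniformly hyperbolic systems, its asymptotic variance is a vanishing fraction of that of the likelihood ratio method as the noise tends to zero.

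## 1. Previous results

Wang [W] proved that LSS converges to the derivative of the time average of $J$ if the attractor is uniformly hyperbolic and the average is the same for *every* initial state. The later convergence proofs that I know of, for flows [CNBW] and for nonintrusive shadowing [N1], also assume uniform hyperbolicity.

By Livšic's theorem, Wang's second hypothesis forces $J$ to be cohomologous to a constant. Without it, Ni [N1] proved that shadowing gives only part of the derivative of the SRB average, whose existence is due to Ruelle [R].

The best orbit-based methods for the full derivative fall into two groups.

* **Hyperbolic methods.** The fast response algorithm [N2, NT] and the space-split algorithm [CW, CJ] converge for deterministic uniformly hyperbolic systems. They compute the unstable bundle.
* **Noise-based methods.** The likelihood ratio method [G, N3] needs no hyperbolicity, but its weights have size $1/\sigma$ at noise level $\sigma$. Its combinations with pathwise or divergence methods [FG, N4, N5] also rely on the noise not being too small.

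Ni [N3, N2] proposed the program of combining the pathwise, divergence and likelihood ratio methods in one algorithm. Theorems B–D give such an algorithm for maps with additive noise.

## 2. New results

Let $M=\mathbb R^m$ or $\mathbb T^m$. Let $f:M\times\mathbb R\to M$ be $C^3$ and $J:M\times\mathbb R\to\mathbb R$ be $C^2$, and write $f_s=f(\cdot,s)$. Fix a compact set $K$ with $f_0(K)\subset\operatorname{int}K$. The choice $K=\mathbb T^m$ is allowed. We call $f_0$ *invertible* if it is a diffeomorphism from a neighbourhood of $K$ onto its image. Consider

$$u_{i+1}=f(u_i,s)+\sigma\xi_i. \tag{1}$$

The $\xi_i$ are independent with a common $C^2$ density $p$, which is positive exactly on the open unit ball. We assume that $\nabla p/p$ and $\nabla^2p/p$ have all moments. An example is $p\propto e^{-1/(1-|\xi|^2)}$.

We take $\sigma\in[0,1/2)$ and $s$ small enough that (1) maps $K$ into its interior. A *trajectory* is a solution of (1) in $K$ with all $|\xi_i|\le1$. Unless stated otherwise, $s=0$.

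### The estimator

Given $u_0,\dots,u_n$, put

$$A_i=Df(u_i),\qquad b_i=\partial_sf(u_i),\qquad (Bv)_i=v_{i+1}-A_iv_i\qquad(0\le i<n).$$

For $0\le\varepsilon\le1$ define

$$S=BB^T+\varepsilon^2I,\qquad w=S^{-1}b,\qquad v=B^Tw,\qquad r=b-Bv=\varepsilon^2w .$$

For $\varepsilon=0$, $v$ is Wang's minimum-norm solution of $Bv=b$. For $\varepsilon>0$, it minimizes $\|v\|^2+\varepsilon^{-2}\|Bv-b\|^2$. Such regularization has been used to improve conditioning [SP]. Up to one end term, the LSS output is

$$W_n=\frac1n\sum_{i<n}g_i,\qquad g_i=DJ(u_i)v_i+\partial_sJ(u_i).$$

Let $G=B^TS^{-1}$ and $\Pi=I-GB$, with $m\times m$ blocks $G_{ij}$ and $\Pi_{ij}$. Define

$$\dot A_i=\partial_sDf(u_i)+D^2f(u_i)[v_i,\cdot],\qquad F_i=w_i\cdot D^2f(u_i),$$

$$d_i=\operatorname{tr}(G_{ii}\dot A_i)-\operatorname{tr}(\Pi_{ii}F_i),\qquad Z_i=d_i+r_i\cdot\ell_i .$$

Here $\ell_i=-\sigma^{-1}\nabla\log p(\xi_i)$, and $\ell_i=0$ if $\sigma=0$. Write $J_i=J(u_i)$ and $\bar J=n^{-1}\sum_{i<n}J_i$. The **corrected LSS estimator** with window $1\le L\le n$ is

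$$R_n=W_n+\frac1n\sum_{\substack{0\le i,j<n\\|i-j|\le L}}(J_j-\bar J)\,Z_i. \tag{2}$$

The correction uses only the tridiagonal blocks of $S^{-1}$, which block elimination provides. Given the derivatives of $f$, the cost is $O(nm^3)$, as for LSS. Neither the unstable bundle nor its dimension is needed.

### The original algorithm

The following condition is implied by Wang's second hypothesis.

**(W)** For each small $s$, all periodic orbits of $f_s$ in $K$ give the same average $c(s)$ of $J(\cdot,s)$.

**Theorem A.** Let $\sigma=\varepsilon=0$, let $f_0$ be invertible, and let $\mu$ be any ergodic invariant probability on $K$. Write $W_n(z)$ for the output when $u_0=z$.

1. Suppose that $\mu$ has no zero Lyapunov exponent and (W) holds. Then $c'(0)$ exists, and there is an a.e. finite measurable function $\Psi$ such that
$$|W_n(z)-c'(0)|\le\frac{\Psi(z)+\Psi(f_0^nz)}n\qquad\text{for a.e. }z\text{ and all }n.$$
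In particular, the error is $O(1/n)$ in $\mu$-probability.
2. Suppose only that $\liminf_n\|v\|^2/n<\infty$ on a set of positive measure. Then $W_n$ converges a.e. to a constant.

### The corrected algorithm

From now on, outside the proof of Theorem A, (W) is not assumed. We use one of the following conditions.

**(E)** $\sigma>0$, and the law of $u_k$ converges in total variation to a single probability, uniformly over $u_0\in K$.

**(H)** $f_0$ is invertible, and $\Lambda=\bigcap_{k\geq0} f_0^k(K)$ is uniformly hyperbolic and topologically mixing.

Let $\mu_{\sigma,s}$ be the stationary measure, or the SRB measure when $\sigma=0$. The target is

$$\mathcal R=\frac d{ds}\Big|_{s=0}\int J(u,s)\,d\mu_{\sigma,s}(u).$$

**Theorem B (no hyperbolicity).** Assume (E) and $\varepsilon>0$. There is $\theta<1$ such that, for $u_0\sim\mu_{\sigma,0}$ and every finite $q\ge1$,

$$\|R_n-\mathcal R\|_{L^q}\le C_q\big(\sqrt{L/n}+\theta^L\big). \tag{3}$$

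Take $L=\lceil c_0\log n\rceil$ with $c_0\ge1/|\log\theta|$. Then $\sqrt{n/L}\,(R_n-\mathcal R)$ converges in law to a centred normal variable, whose variance we denote by $V$. Moreover, from every initial point, $R_n-\mathcal R=o(n^{-a})$ almost surely for every $a<1/2$.

**Theorem C (uniformity down to zero noise).** Assume (H). There is $\sigma_0>0$ such that the conclusions of Theorem B hold whenever $0\le\varepsilon^2\le\sigma\le\sigma_0$, with **$C_q$ and $\theta$ independent of $\sigma$ and $\varepsilon$**. When $\sigma=0$, the last conclusion holds for Lebesgue-a.e. initial point in $K$.

For comparison, put $Y_i=b_i\cdot\ell_i$. The ergodic likelihood ratio estimator [N3] is

$$\frac1n\sum_i\partial_sJ(u_i)+\frac1n\sum_{0<j-i\le L}(J_j-\bar J)Y_i.$$

Let $V_{\rm LR}$ be its asymptotic variance under the same normalization.

**Theorem D (nonuniform hyperbolicity).** Let $f_0$ be invertible. Along a sequence $\sigma\to0$, suppose that (E) holds and $\mu_{\sigma,0}\to\mu$ weakly. Suppose that $\mu$-a.e. point has no zero Lyapunov exponent, and that $\partial_sf\neq0$ in $L^2(\mu)$. Then there are numbers $\kappa(\varepsilon,\sigma)$, independent of $J$, such that

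$$V\le\kappa(\varepsilon,\sigma)\,V_{\rm LR},\qquad\lim_{\varepsilon\to0}\lim_{\sigma\to0}\kappa(\varepsilon,\sigma)=0 .$$

The hypotheses on $f_0$ hold for every volume-preserving $C^3$ diffeomorphism of $\mathbb T^m$ with nonzero exponents a.e., including Katok's non-Anosov examples [K1]. This is checked in Section 8.

**Scope.** We assume more smoothness than [W], and our conclusions concern typical orbits. At $\sigma=0$, the limit in Theorem C is the known sum of shadowing and unstable contributions [R, N2, NT]. What is new in that theorem is the estimator and the uniformity in $\sigma$. We make no claim about SRB derivatives of general deterministic nonhyperbolic maps, since these need not exist.

Below, $C$ and $\theta\in(0,1)$ may change from line to line.

## 3. Proof of Theorem A

Write $f=f_0$ and $z_i=f^iz$.

### Part 1

We use the Oseledets–Pesin reduction and tempering theorems [KM]. They give $\chi>0$, measurable invertible matrices $Q(z)$ and a measurable function $\varrho\ge1$ with the following properties, where $\delta=\chi/20$:

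$$\|Q^{\pm1}\|\le\varrho,\qquad \varrho\circ f^{\pm1}\le e^\delta\varrho,$$

$$\Delta(z):=Q(fz)^{-1}Df(z)Q(z)=\operatorname{diag}(\Delta^s,\Delta^u),\qquad\|\Delta^s\|,\ \|(\Delta^u)^{-1}\|\le e^{-\chi}.$$

Sum the stable part of the forcing from the past and the unstable part from the future. This gives a measurable solution of

$$v^*\circ f=Df\,v^*+\partial_sf,\qquad |v^*|\le C\varrho^2 .$$

Put $t_i=\min(i,n-i)$. If $\varrho(z_0),\varrho(z_n)\le\varrho_0$, then $\varrho(z_i)\le\varrho_0e^{\delta t_i}$. Constants in the next two steps depend on $\varrho_0$ but not on $n$.

**Step 1: comparison with LSS.** The sequence $e_i=v_i-v^*(z_i)$ lies in $\ker B$. Propagating its stable part from time $0$ and its unstable part from time $n$ gives

$$|e_i|\le Ce^{-19\delta t_i}\|e\|,$$

where $\|\cdot\|$ is the $\ell^2$ norm. Since $v\perp\ker B$,

$$\|e\|^2=-\sum_i v^*(z_i)\cdot e_i\le C\|e\|\sum_ie^{-17\delta t_i}.$$

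Thus $\|e\|\le C$, and hence $\sum_i|e_i|\le C(\varrho_0)$.

**Step 2: closing the orbit.** We follow the idea of Katok's closing lemma [K2], and also track the parameter derivative. Fix $\varrho_0$ with $\mu\{\varrho\le\varrho_0\}>0$. Given $\tau>0$, choose a positive-measure set $E\subset\{\varrho\le\varrho_0\}$ on which $z$ and $Q(z)$ vary by at most $\tau$.

Suppose $z_0,z_n\in E$. We seek a periodic orbit $y_i=z_i+Q(z_i)x_i$, $0\le i<n$. Its equations have the cyclic form

$$x_{i+1}-\Delta(z_i)x_i=N_i(x_i),\qquad x_n=x_0,$$

where, as long as $|Q(z_i)x|\le1$,

$$|N_i(0)|\le C\tau\,\mathbf 1_{i=n-1},\qquad\|DN_i(x)\|\le C\big(\tau+e^{3\delta t_i}|x|\big).$$

Use the norms $\|x\|_\beta=\max_ie^{\beta t_i}|x_i|$ with $0\le\beta\le10\delta=\chi/2$. Geometric series show that the cyclic linear operator on the left has an inverse bounded uniformly in $n$ and $\beta$.

Fix $\tau$ small. The contraction principle gives a solution with $\|x\|_{10\delta}\le C\tau$. Therefore

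$$|y_i-z_i|\le C\tau e^{-9\delta t_i},$$

and the orbit lies in $\operatorname{int}K$. At this solution $\|DN_i\|=O(\tau)$, so the linearized cyclic operator is also uniformly invertible in all these norms.

By the implicit function theorem, the periodic orbit continues differentiably in $s$. Let $\dot y_i$ be its derivative. By (W), $c'(0)$ exists and

$$n\,c'(0)=\sum_{i<n}\big(DJ(y_i)\dot y_i+\partial_sJ(y_i)\big).$$

The difference $\dot y_i-v^*(z_i)$ solves the cyclic tangent equation along $y$ with forcing

$$(Df(y_i)-Df(z_i))v^*(z_i)+\partial_sf(y_i)-\partial_sf(z_i)+\mathbf 1_{i=n-1}\big(v^*(z_n)-v^*(z_0)\big).$$

This forcing is $O(e^{-7\delta t_i})$, hence $O(e^{-6\delta t_i})$ in the $Q$ coordinates. It follows that $|\dot y_i-v^*(z_i)|\le Ce^{-5\delta t_i}$. With $\psi=DJ\,v^*+\partial_sJ-c'(0)$, we obtain

$$\Big|\sum_{i<n}\psi(z_i)\Big|\le C\qquad\text{whenever }z_0,z_n\in E .$$

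**Step 3: arbitrary endpoints.** Let $a^+(z)$ be the sum of $|\psi|$ along the forward orbit of $z$ up to its first visit to $E$. Define $a^-(z)$ in the same way for the backward orbit. Both are finite a.e. by ergodicity. Cutting an orbit segment at its first and last visits to $E$, if there are any, gives

$$\Big|\sum_{i<n}\psi(z_i)\Big|\le a^+(z_0)+C+a^-(z_n).$$

Combine this with Step 1, applied with $\varrho_0=\max(\varrho(z_0),\varrho(z_n))$. This gives the stated bound. The rate in probability follows from invariance of $\mu$.

### Part 2

On $L^2(\mu;\mathbb R^m)$ define

$$\mathcal By=y\circ f-Df\,y,\qquad\mathcal B^*y=y\circ f^{-1}-Df^Ty. \tag{4}$$

For bounded measurable $y$, put $\mathbf y=(y(z_i))_{0\le i<n}$. Since $Bv=b$,

$$\|v\|^2\ge2\,\mathbf y\cdot b-\|B^T\mathbf y\|^2.$$

Apply Birkhoff's theorem to a countable dense family of such $y$. Almost everywhere,

$$\liminf_n\frac{\|v\|^2}n\ge\mathcal E:=\sup_{y\in L^2}\big(2\langle y,\partial_sf\rangle-\|\mathcal B^*y\|^2\big).$$

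The hypothesis gives $\mathcal E<\infty$. Scaling $y$ shows that $\langle y,\partial_sf\rangle^2\le\mathcal E\|\mathcal B^*y\|^2$. The Riesz theorem then gives $\bar v\in L^2$ with $\mathcal B\bar v=\partial_sf$ and $\|\bar v\|_{L^2}^2\le\mathcal E$.

The sequence $\bar v(z_i)$ satisfies the LSS constraint. By orthogonality,

$$\frac1n\sum_i|v_i-\bar v(z_i)|^2=\frac1n\sum_i|\bar v(z_i)|^2-\frac{\|v\|^2}n\longrightarrow0\quad\text{a.e.}$$

Hence $W_n\to\int(DJ\,\bar v+\partial_sJ)\,d\mu$ a.e. ∎

## 4. Locality of the least squares solution

The definitions of $B$ and $S$ also make sense for bi-infinite sequences $u\in K^{\mathbb Z}$. From now on $w,v,r,d,g,Z$ denote the bi-infinite versions. A superscript $(n)$ marks the finite ones.

**Lemma 1.** Consider sequences for which $S\ge\gamma^2I$, where $\gamma>0$. For $\phi\in\{w,v,d\}$ the following hold, with constants depending only on $\gamma$, $f$ and $K$.

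(a) We have $|\phi_i|\le C$, the function $\phi_i$ is $C^1$ in each $u_j$, and

$$|\partial_{u_j}\phi_i|\le C\theta^{|i-j|},\qquad|\phi_i(u)-\phi_i(u')|\le C\sum_j\theta^{|i-j|}|u_j-u_j'|.$$

The same holds for finite problems with $S^{(n)}\ge\gamma^2I$.

(b) $|\phi_i^{(n)}-\phi_i|\le C(\theta^i+\theta^{n-i})$.

(c) $d_i=\operatorname{div}_{u_i}v_i$.

*Proof.* We use the standard decay argument for inverses of band matrices [DMS]. Choose $\Gamma>\gamma^2$ with $S\le\Gamma I$ for all sequences. Then

$$S^{-1}=\Gamma^{-1}\sum_{k\ge0}(I-S/\Gamma)^k .$$

The $k$th power has bandwidth $k$ and norm at most $(1-\gamma^2/\Gamma)^k$. Thus $|(S^{-1})_{ij}|\le C\theta^{|i-j|}$, and $w=S^{-1}b$ is a well-defined bounded sequence.

The quantities $v_i$ and $d_i$ are polynomials in $w_{i-1}$, $w_i$, the blocks $(S^{-1})_{jk}$ with $j,k\in\{i-1,i\}$, and derivatives of $f$ of order at most two at $u_i$. So (a) follows from $S^{-1}-S'^{-1}=S^{-1}(S'-S)S'^{-1}$.

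The matrix $S^{(n)}$ is a principal submatrix of $S$, so it has the same spectral bounds. The $i$th rows of the two Neumann series agree term by term for $k<\min(i,n-i)$. This gives (b).

For (c), vary $u_i$ in a direction $e$ in the equations $v=B^Tw$ and $Bv+\varepsilon^2w=b$. Let $\iota_i$ denote insertion in block $i$. By symmetry of $D^2f$,

$$\delta v-B^T\delta w=-\iota_iF_ie,\qquad B\,\delta v+\varepsilon^2\delta w=\iota_i\dot A_ie .$$

Hence $\delta v=G\iota_i\dot A_ie-\Pi\iota_iF_ie$. Take block $i$ and then the trace. ∎

When $\varepsilon>0$, the lemma applies to every sequence, with $\gamma=\varepsilon$.

## 5. Sampling error

Let $T$ denote the shift. We use the following property of a stationary trajectory.

**(M)** There is a stationary sequence $x=(x_i)$ with strong mixing coefficients $\alpha(k)\le C\theta^k$, such that $\xi_i$ is a function of $x_i$ and $u_i=u_0(T^ix)$. Moreover, $|u_0(x)-u_0(x')|\le C\theta^k$ whenever $x_j=x_j'$ for $|j|\le k$.

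Under (E) the convergence in total variation is geometric, so (M) holds with $x_i=(u_i,\xi_i)$.

Call a process *regular* if it is a finite sum of terms $\phi(T^iu)\psi(\xi_i)$, where $\phi$ satisfies the boundedness and Lipschitz estimates of Lemma 1(a) and $\psi(\xi_0)$ has all moments. Under (M), regular processes satisfy

$$|\operatorname{cum}(X^1_{i_1},\dots,X^k_{i_k})|\le C_k\,\theta_k^{\max_a i_a-\min_a i_a},\qquad\theta_k<1. \tag{5}$$

To see this, split the ordered times at their largest gap $h$. Replace each variable by its conditional expectation given the $x_j$ within distance $h/3$ of its time. The error is exponentially small in $h$ in every $L^q$. The covariance inequality $|\operatorname{Cov}(X,X')|\le C\alpha^{1/2}\|X\|_4\|X'\|_4$ shows that every mixed moment factorizes across the gap, up to an exponentially small error. A cumulant vanishes under exact factorization. Since $h\ge(\max i_a-\min i_a)/(k-1)$, this proves (5).

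For regular processes define the symmetric positive semidefinite form

$$\mathsf C(X,X')=\sum_{k\in\mathbb Z}\operatorname{Cov}(X_0,X'_k).$$

**Lemma 2.** Assume (M), $S\ge\gamma^2I$ and $\mathbb EZ_0=0$. Put

$$\mathcal R^*=\mathbb Eg_0+\mathsf C(J,Z).$$

For the stationary trajectory, the conclusions of Theorem B hold with $\mathcal R^*$ in place of $\mathcal R$, and

$$V=2\big(\mathsf C(J,J)\,\mathsf C(Z,Z)+\mathsf C(J,Z)^2\big). \tag{6}$$

For fixed $f,J,p,K$, the constants in (3) depend only on $\gamma$, the constants in (M), and bounds for the moments of $\varepsilon^2\ell_0$.

*Proof.* We use the cumulant method of spectral estimation [Br]. Put

$$U_n=\sum_{\substack{0\le i,j<n\\|i-j|\le L}}(J_j-\mathbb EJ_0)Z_i .$$

By Lemma 1(b), replacing the finite quantities in (2) by the bi-infinite ones costs $O(L/n)$ in $L^q$. By (5), sums of $n$ centred regular terms with bounded coefficients are $O(\sqrt n)$ in every $L^q$. So replacing $\bar J$ by $\mathbb EJ_0$ also costs $O(L/n)$. Consequently

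$$R_n=\mathbb Eg_0+U_n/n+O_{L^q}(n^{-1/2}+L/n),$$

$$\mathbb EU_n/n=\mathsf C(J,Z)+O(\theta^L+1/n).$$

By the Leonov–Shiryaev formula, the $k$th cumulant of $U_n$ is a sum of products of joint cumulants. The sum runs over the indices and over those partitions of the $2k$ factors that connect all $k$ pairs. The factors are centred, so a contributing partition has at most $k$ blocks.

Regard the blocks as vertices and the pairs as edges, and choose a spanning tree. One index in the root block has $n$ possible values. Each tree edge contributes at most $2L+1$ choices. By (5), the sum within a block is bounded once one of its indices is fixed. Thus

$$|\operatorname{cum}_k(U_n)|\le C_k\,nL^{k-1}. \tag{7}$$

Since $L\le n$, it follows that $\|U_n-\mathbb EU_n\|_{L^q}\le C_q\sqrt{nL}$. This proves (3). The almost sure rate follows from Borel–Cantelli with $q$ large.

In $\operatorname{Var}U_n$, the fourth cumulants contribute $O(n)$. The rest consists of two sums of products of covariances. In each sum, the number of index quadruples with two prescribed covariance lags is at most $n(2L+1)$. It is asymptotic to $2nL$ when $L\to\infty$ and $L/n\to0$. Dominated convergence gives $\operatorname{Var}U_n/(nL)\to V$.

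By (7), the cumulants of order at least three of $U_n/\sqrt{nL}$ tend to zero. This proves the normal limit. ∎

For the one-sided window of the likelihood ratio estimator, the two counts in this proof are $\sim nL$ and $O(n)$. Therefore

$$V_{\rm LR}=\mathsf C(J,J)\,\mathsf C(Y,Y). \tag{8}$$

**Changing the initial point.** Suppose two forward trajectories approach each other exponentially, their $\ell_i$ eventually agree, and $\sum_{i<n}|\ell_i|=O(n)$. Suppose also that both families $S^{(n)}$ have a positive lower bound independent of $n$. By Lemma 1(a), the differences between their $J_i$, $g_i^{(n)}$ and $Z_i^{(n)}$ are $O(\theta^i)$, uniformly in $n$. Substitution in (2) gives

$$R_n-R_n'=O(L/n). \tag{9}$$

## 6. Integration by parts and proof of Theorem B

The next identity is an integration by parts on path space, in the spirit of Bismut and Malliavin. The vector field is the least squares solution, which depends on both the past and the future. Write

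$$\mathcal D=\sum_iv_i\cdot\partial_{u_i},$$

and regard $\xi_i=(u_{i+1}-f(u_i))/\sigma$ as a function of $u$.

**Lemma 3.** Assume (E), and $S\ge\gamma^2I$ on all bi-infinite trajectories. Then $\mathbb EZ_0=0$. If $\Phi_0=\phi(u)+\tilde\phi(u)\cdot\ell_0$, where $\phi$ and $\tilde\phi$ have the properties in Lemma 1(a), then

$$\mathsf C(\Phi,Y)=\mathbb E\,\mathcal D\Phi_0+\mathsf C(\Phi,Z). \tag{10}$$

*Proof.* Let $p_\sigma$ be the density of $\sigma\xi_0$. Given all other coordinates, $u_i$ has density proportional to

$$\rho(u_i)=p_\sigma(u_i-f(u_{i-1}))\,p_\sigma(u_{i+1}-f(u_i)).$$

Its logarithmic gradient is $-\ell_{i-1}+A_i^T\ell_i$.

As a function of $u_i$, the field $\rho\,\Phi_0v_i$ is $C^1$ and compactly supported, because $p_\sigma\ell=-\nabla p_\sigma$. Its divergence vanishes where $\rho=0$, since $\nabla p$ and $\nabla^2p$ vanish wherever $p$ does. The divergence theorem and Lemma 1(c) give

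$$\mathbb E\big[v_i\cdot\partial_{u_i}\Phi_0+\Phi_0\,(d_i-\ell_{i-1}\cdot v_i+\ell_i\cdot A_iv_i)\big]=0 .$$

Substitute $A_iv_i=v_{i+1}-b_i+r_i$ and put $X_i=\ell_{i-1}\cdot v_i$. Then

$$\mathbb E\big[v_i\cdot\partial_{u_i}\Phi_0+\Phi_0\,(Z_i-Y_i+X_{i+1}-X_i)\big]=0 .$$

The variable $\ell_i$ is centred and independent of $(u_j)_{j\le i}$, so $\mathbb EY_i=0$. Taking $\Phi_0=1$ gives $\mathbb EZ_i=0$.

Now sum over $|i|\le N$. The boundary term $\mathbb E[\Phi_0(X_{N+1}-X_{-N})]$ tends to zero by (5) and stationarity. This proves (10). ∎

*Proof of Theorem B.* The transition operator $P_s$ on bounded functions on $K$ is $C^1$ in $s$ in operator norm. Its derivative is

$$P'\phi(u)=\mathbb E[\phi(u_1)Y_0\mid u_0=u].$$

By (E), the eigenvalue $1$ is simple and there is a spectral gap. Hence $\mu_{\sigma,s}$ is unique for small $s$ and differentiable, with derivative $\sum_{k\ge0}\mu_{\sigma,0}P'P^k$. Since $\mathbb E[J_0Y_i]=0$ for $i\ge0$, we obtain the classical formula

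$$\mathcal R=\mathbb E\,\partial_sJ(u_0)+\mathsf C(J,Y).$$

Lemma 3 with $\Phi_0=J_0$ now gives

$$\mathcal R=\mathbb Eg_0+\mathsf C(J,Z)=\mathcal R^*. \tag{11}$$

This identity uses only the hypotheses of Lemma 3. Lemma 2 with $\gamma=\varepsilon$ proves the theorem for a stationary start.

By (E), the chain from any initial point can be coupled with a stationary chain so that they eventually coincide almost surely. Apply (9). ∎

## 7. Proof of Theorem C

The main task is to prove (M) with constants independent of $\sigma$. Symbolic coding of random perturbations is a known technique [L]. Here we treat the symbols and the noise together as one Gibbs process, and identify that process with (1) using periodic trajectories.

Throughout, $\sigma,|s|\le\sigma_0$, where $\sigma_0$ is small.

### Step 1: coding

A fine Markov partition gives a mixing subshift of finite type $\Sigma$ and a Hölder, bounded-to-one coding $\pi$ of $\Lambda$ by $\Sigma$ [B, PP]. Let

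$$\Omega=\Sigma\times\{|\xi|\le1\}^{\mathbb Z},\qquad x_i=(a_i,\xi_i).$$

Along orbits in $\Lambda$, the bi-infinite operator $B$ is invertible and

$$|(B^{-1})_{ij}|\le C\theta^{|i-j|}. \tag{12}$$

By a Neumann series, this persists under uniformly small changes of the $A_i$, with a larger $\theta$. So does the invariant hyperbolic splitting [P], whose stable projection at time $i$ is $(B^{-1})_{i,i-1}$.

For $x=(a,\xi)\in\Omega$, the contraction principle gives a unique trajectory $u(x)$ with noise $\xi$ in a fixed small neighbourhood of the orbit of $\pi a$. It is Lipschitz in $(\sigma,s,\xi)$ in the supremum norm, and lies within $O(\sigma_0)$ of that orbit.

Conversely, every bi-infinite trajectory in $K$ lies close to $\Lambda$ when $\sigma_0$ is small. By the shadowing lemma, it equals some $u(x)$. In particular, (12) gives

$$S\ge BB^T\ge\gamma^2I$$

on all bi-infinite trajectories, with $\gamma$ independent of $\sigma,s,\varepsilon$.

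Suppose $x$ and $x'$ agree for $|j|\le k$. On that range, $u(x)-u(x')$ solves a homogeneous tangent equation with averaged Jacobians. These also satisfy (12), so

$$|u_0(x)-u_0(x')|\le C\theta^k. \tag{13}$$

Define $\varphi(x)=-\log|\det(A_0|_{E^u_0})|$ along $u(x)$. Let $\operatorname{var}_k$ denote the maximal oscillation over points agreeing for $|j|\le k$.

By (12), (13) and the resolvent identity, $\operatorname{var}_k\varphi\le C\theta^k$, and $\varphi$ is Lipschitz in $(\sigma,s)$ in the supremum norm. By interpolation, for any $\beta\in(\theta,1)$ it is continuous in $(\sigma,s)$ for the norm

$$\|\phi\|_\beta=\|\phi\|_\infty+\sup_k\beta^{-k}\operatorname{var}_k\phi .$$

### Step 2: a uniformly mixing Gibbs measure

Apply Sinai's construction [B, Lemma 1.6], replacing the past by a fixed admissible past with zero noise. It gives a cohomologous potential $\varphi^+$ that depends only on $x_j$, $j\ge0$. After increasing $\beta$, this potential is still continuous in $(\sigma,s)$.

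On continuous one-sided functions with finite $\beta$-norm, define

$$\mathcal L\phi(x)=\sum_{a\to a_0}\int e^{\varphi^+((a,\xi)x)}\,\phi((a,\xi)x)\,p(\xi)\,d\xi .$$

We claim that $\mathcal L$ has a simple leading eigenvalue and a spectral gap at $\sigma=s=0$. There $\varphi^+$ depends only on the symbols. Let $\lambda_0$ be the leading eigenvalue given by the classical Ruelle–Perron–Frobenius theorem [B, PP]. Bounded distortion gives

$$\|\lambda_0^{-N}\mathcal L^N\phi\|_\beta\le C\big(\beta^N\|\phi\|_\beta+\|\phi\|_\infty\big). \tag{14}$$

Approximate $\phi$ uniformly, within $C\beta^N\|\phi\|_\beta$, by a function $\phi_N$ of the first $N$ coordinates. Then $\lambda_0^{-N}\mathcal L^N\phi_N$ depends only on the symbols and has $\beta$-norm at most $C\|\phi\|_\infty$. Apply the classical theorem for $N$ further steps. It follows that $\lambda_0^{-2N}\mathcal L^{2N}\phi$ converges uniformly, at an exponential rate, to a multiple of the leading eigenfunction. Inequality (14) upgrades this to exponential convergence in operator norm, proving the claim.

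The gap persists, with uniform constants, for small $(\sigma,s)$. The leading eigenvalue $\lambda$, positive eigenfunction $h$ and eigenmeasure $\omega$ vary continuously. Normalize $\omega(h)=1$, and let $\nu$ be the stationary extension of $h\omega$ to $\Omega$.

If $|\Phi|\le1$ depends only on $x_0,\dots,x_{N-1}$, bounded distortion gives $\|\lambda^{-N}\mathcal L^N(h\Phi)\|_\beta\le C$. For bounded one-sided $\Phi'$, the gap then gives

$$|\operatorname{Cov}_\nu(\Phi,\Phi'\circ T^{N+k})|\le C\theta^k\|\Phi'\|_\infty .$$

Thus $\alpha(k)\le C\theta^k$ under $\nu$, uniformly in $(\sigma,s)$.

The identity $\nu(\Phi)=\lambda^{-N}\omega(\mathcal L^N(h\Phi))$ also gives the Gibbs property. With respect to counting measure times $p^{\otimes N}$, the density of an admissible word $(x_0,\dots,x_{N-1})$ is comparable to

$$\lambda^{-N}e^{\varphi_N(x)},\qquad \varphi_N=\sum_{i<N}\varphi\circ T^i, \tag{15}$$

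for any extension $x$ of the word.

### Step 3: identification with the Markov chain

Fix $\sigma>0$, and let $k(u,u')=p_\sigma(u'-f_s(u))$ be the transition density.

We use Doeblin's theorem for a continuous transition density on a compact set [D, Ch. V, §5]. It gives an integer $t\ge1$ and finitely many mutually singular $P^t$-invariant probability densities $\rho_j$ such that

$$k^{(tN)}(u,u')\longrightarrow\sum_j\psi_j(u)\rho_j(u')\quad\text{uniformly}. \tag{16}$$

Here the $\psi_j\ge0$ are continuous, $\sum_j\psi_j=1$, and $\psi_j=1$ almost everywhere for $\rho_j$. Let $\mathbb P_j$ be the corresponding $T^t$-invariant law of the two-sided chain.

For a continuous $\Phi\ge0$ depending on finitely many $u_i$, put

$$I_N(\Phi)=\int_{K^N}\Phi(u)\prod_{i\in\mathbb Z/N}k(u_i,u_{i+1})\,du,$$

where $u$ is extended periodically. Integrating out the coordinates on which $\Phi$ does not depend, (16) gives

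$$I_{tN}(\Phi)\longrightarrow\sum_j\mathbb P_j(\Phi). \tag{17}$$

Next change variables to $\sigma\xi_i=u_{i+1}-f_s(u_i)$. The area formula gives

$$I_N(\Phi)=\mathbb E_\xi\sum_u\frac{\Phi(u)}{|\det(I-A_{N-1}\cdots A_0)|}. \tag{18}$$

The sum is over the $N$-periodic trajectories with the given periodic noise. Their hyperbolic splittings are periodic. So, for large $N$, the reciprocal determinant is comparable to $e^{\varphi_N}$.

*Lower bound.* Every $N$-periodic $a\in\Sigma$ gives a trajectory in (18), and this assignment is bounded-to-one. By (15),

$$I_N(1)\ge C^{-1}\lambda^N\,\nu\{a_{N-1}\to a_0\text{ is allowed}\}.$$

By mixing, the last probability has a positive limit. Since $I_{tN}(1)$ is bounded by (17), we get $\lambda\le1$.

*Upper bound.* Each trajectory in (18) is $u(a,\xi)$ for some $a$. Choose one such $a$. The point $\pi a$ is $N$-periodic, by uniqueness of shadowing. By expansivity, distinct trajectories therefore have distinct words of $a$ on a window of length $N$ centred at $0$.

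By (13), the oscillation of $\Phi(u(x))$ tends to zero as $N\to\infty$ when $x$ is fixed on this window. Thus (15) gives

$$I_N(\Phi)\le C\lambda^N\big(\nu(\Phi\circ u)+o(1)\big).$$

Together with (17) and $\lambda\le1$, this yields $\mathbb P_j\le C\,u_*\nu$ for every $j$. The measure $u_*\nu$ is mixing, hence ergodic for $T^t$. Therefore $\mathbb P_j=u_*\nu$.

So there is only one $j$, condition (E) holds, and the stationary chain has law $u_*\nu$. By (13) and Step 2, it satisfies (M) with uniform constants.

When $\sigma=0$, the map $a\mapsto u_0(a)$ codes the attractor of $f_s$, and $\varphi$ is its geometric potential. Hence $u_0$ has the SRB law under $\nu$ [B, Ch. 4]. So (M) holds with the same constants in this case too.

### Step 4: the derivative at zero noise

Take $\varepsilon=0$. Let $\mathcal R^*(\sigma,s)=\mathbb Eg_0+\mathsf C(J,d)$, computed at base parameter $s$.

Each term of this series is continuous in $(\sigma,s)$, including at $\sigma=0$. Indeed, the integrands vary continuously in $C(\Omega)$, and $\nu$ varies weakly continuously. The series converges uniformly by (5). So $\mathcal R^*$ is continuous.

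For $\sigma>0$, apply (11) at every base parameter and integrate:

$$\int J(\cdot,s)\,d\mu_{\sigma,s}-\int J(\cdot,0)\,d\mu_{\sigma,0}=\int_0^s\mathcal R^*(\sigma,s')\,ds'.$$

Let $\sigma\to0$ and then differentiate in $s$. This proves $\mathcal R=\mathcal R^*$ at $\sigma=0$. The identity $\mathbb EZ_0=0$ also passes to the limit.

### Step 5: conclusion

The moments of $\varepsilon^2\ell_0$ are uniformly bounded when $\varepsilon^2\le\sigma$. Lemma 2, together with (11) and Step 4, proves all the assertions for a stationary start, with uniform constants.

For other initial points, use coupling if $\sigma>0$. If $\sigma=0$, use absolute continuity of the stable foliation [PS]: Lebesgue-a.e. point of $K$ lies on the stable manifold of a point in any prescribed set of full SRB measure. In both cases the trajectory approaches exponentially a bi-infinite one for which the conclusion holds.

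To apply (9), it remains to bound $S^{(n)}$ below along the new trajectory. Choose $N$ so that the two sequences of Jacobians differ by at most $\gamma/2$ from time $N$ on. Then $\|B^Ty\|\ge\gamma\|y\|/2$ for $y$ supported in $[N,n)$.

For general $y$, the recursion

$$A_i^Ty_i=y_{i-1}-(B^Ty)_i,\qquad y_{-1}=0,$$

bounds the first $N$ coordinates by $C_N\|B^Ty\|$, because the $A_i$ are invertible. Hence $\|y\|\le C_N'\|B^Ty\|$ uniformly in $n$, and (9) applies. ∎

## 8. Proof of Theorem D

By (6), (8) and the Cauchy–Schwarz inequality for $\mathsf C$, we may take

$$\kappa=\frac{4\,\mathsf C(Z,Z)}{\mathsf C(Y,Y)}.$$

The mixing rate may deteriorate as $\sigma\to0$. We avoid it by deriving an exact formula for $\mathsf C(Z,Z)$.

**Step 1: a variance identity.** Put

$$H=-\sigma^{-2}\nabla^2\log p(\xi_0),\qquad\mathcal I=\int\frac{\nabla p\,\nabla p^T}{p}.$$

The matrix $\mathcal I$ is positive definite, and $\mathbb EH=\mathbb E\,\ell_0\ell_0^T=\sigma^{-2}\mathcal I$. The $Y_i$ are martingale differences, and $\xi_0$ is independent of $u_0$. Hence

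$$\mathsf C(Y,Y)=\mathbb E[b_0^THb_0],\qquad\sigma^2\mathsf C(Y,Y)\longrightarrow\int\partial_sf^T\mathcal I\,\partial_sf\,d\mu>0. \tag{19}$$

Apply (10) first to $\Phi=Y$ and then to $\Phi=Z$. By symmetry of $\mathsf C$,

$$\mathsf C(Z,Z)=\mathsf C(Y,Y)-\mathbb E\,\mathcal D(Y_0+Z_0).$$

We have $\mathcal D\ell_0=H(Bv)_0=H(b_0-r_0)$. Since $H$ is symmetric,

$$b_0^THb_0-(b_0+r_0)^TH(b_0-r_0)=r_0^THr_0.$$

Therefore

$$\mathsf C(Z,Z)=\mathbb E[r_0^THr_0]-\mathbb E[\ell_0\cdot\mathcal D(b_0+r_0)]-\mathbb E\,\mathcal Dd_0. \tag{20}$$

**Step 2: the limit $\sigma\to0$.** Fix $\varepsilon>0$. By Lemma 1 with $\gamma=\varepsilon$, the last two terms in (20) are $O_\varepsilon(1/\sigma)$.

Define $\tilde u_j=u_j$ for $j\le0$ and $\tilde u_j=f_0^j(u_0)$ for $j>0$. For $j>0$ we have $|u_j-\tilde u_j|\le\min(C^j\sigma,\operatorname{diam}K)$. By Lemma 1(a), $r_0(u)-r_0(\tilde u)\to0$ uniformly as $\sigma\to0$. Moreover, $r_0(\tilde u)$ is independent of $\xi_0$.

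Every weak limit of the path laws is stationary, is supported on true orbits, and has marginal $\mu$. So it is the law of $(f_0^iz)_{i\in\mathbb Z}$ with $z\sim\mu$. Writing $r^\varepsilon(z)$ for $r_0$ along this orbit, we obtain

$$\sigma^2\,\mathsf C(Z,Z)\longrightarrow\int (r^\varepsilon)^T\mathcal I\,r^\varepsilon\,d\mu. \tag{21}$$

**Step 3: the limit $\varepsilon\to0$.** With $\mathcal B$ as in (4), the equation $Sw=b$ gives

$$r^\varepsilon=\varepsilon^2(\mathcal B\mathcal B^*+\varepsilon^2)^{-1}\partial_sf .$$

By the spectral theorem, $r^\varepsilon$ converges in $L^2(\mu)$ to the orthogonal projection of $\partial_sf$ onto $\ker\mathcal B^*$.

This kernel is trivial. Indeed, if $\mathcal B^*y=0$, then for a.e. $z$ and every vector $e$ the number

$$y(f_0^{k-1}z)\cdot Df_0^k(z)e$$

is independent of $k\in\mathbb Z$. By Poincaré recurrence, the first factor is bounded along a sequence $k\to+\infty$ and along a sequence $k\to-\infty$. So the number is zero for $e$ in the stable or the unstable Oseledets space. These spaces span $\mathbb R^m$ because no exponent vanishes. Thus $y=0$.

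It follows that $r^\varepsilon\to0$ in $L^2(\mu)$. Equations (19) and (21) prove the theorem. ∎

**The volume-preserving case.** If $f_0$ preserves volume on $K=\mathbb T^m$, then volume is stationary for every $\sigma>0$. By (16), it is a mixture of the $\rho_j$. The disjoint closed sets $\{\psi_j=1\}$ therefore cover the torus, and connectedness leaves only one of them. So (E) holds and $\mu_{\sigma,0}$ is volume for every $\sigma>0$. This verifies the example stated after Theorem D.

## References

[B] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, 1975.

[Br] D. Brillinger, *Time Series: Data Analysis and Theory*, 1975.

[CJ] N. Chandramoorthy, M. Jézéquel, Rigorous justification for the space-split sensitivity algorithm to compute linear response in Anosov systems, arXiv:2109.02750.

[CNBW] M. Chater, A. Ni, P. Blonigan, Q. Wang, Least squares shadowing method for sensitivity analysis of differential equations, arXiv:1509.02882.

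[CW] N. Chandramoorthy, Q. Wang, Efficient computation of linear response of chaotic attractors with one-dimensional unstable manifolds, arXiv:2103.08816.

[D] J. L. Doob, *Stochastic Processes*, Wiley, 1953.

[DMS] S. Demko, W. Moss, P. Smith, Decay rates for inverses of band matrices, Math. Comp. 43 (1984).

[FG] W. Fang, M. Giles, Importance sampling for pathwise sensitivity of stochastic chaotic systems, arXiv:2005.12160.

[G] P. Glynn, Likelihood ratio gradient estimation for stochastic systems, Comm. ACM 33 (1990).

[K1] A. Katok, Bernoulli diffeomorphisms on surfaces, Ann. of Math. 110 (1979).

[K2] A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, Publ. Math. IHÉS 51 (1980).

[KM] A. Katok, L. Mendoza, Supplement to A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, 1995, §S.2.

[L] P.-D. Liu, Random perturbations of Axiom A basic sets, J. Stat. Phys. 90 (1998).

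[N1] A. Ni, Approximating linear response by nonintrusive shadowing algorithms, arXiv:2003.09801.

[N2] A. Ni, Fast differentiation of hyperbolic chaos, arXiv:2009.00595.

[N3] A. Ni, Ergodic and foliated kernel-differentiation method for linear responses of random systems, arXiv:2410.10138.

[N4] A. Ni, Path-kernel method for differentiating unstable diffusions, arXiv:2503.00718.

[N5] A. Ni, Divergence-kernel method for linear responses of densities and generative models, arXiv:2509.03992.

[NT] A. Ni, Y. Tong, Recursive divergence formulas for perturbing unstable transfer operators and physical measures, J. Stat. Phys. 190 (2023).

[P] S. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706, 1999.

[PP] W. Parry, M. Pollicott, *Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics*, Astérisque 187–188, 1990.

[PS] C. Pugh, M. Shub, Ergodic attractors, Trans. Amer. Math. Soc. 312 (1989).

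[R] D. Ruelle, Differentiation of SRB states, Comm. Math. Phys. 187 (1997); correction, 234 (2003).

[SP] K. Shawki, G. Papadakis, A preconditioned multiple shooting shadowing algorithm for the sensitivity analysis of chaotic systems, arXiv:1810.12222.

[W] Q. Wang, Convergence of the least squares shadowing method for computing derivative of ergodic averages, SIAM J. Numer. Anal. 52 (2014), arXiv:1304.3635.
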